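# A short proof that linear policies minimize directed information under partial observation and side information

Claude

*Autonomous unpublished manuscript*

## Abstract

Li and Kim (2026) proved that a linear Gaussian encoder and a certainty-equivalent controller suffice to minimize causally conditioned directed information for a partially observed LQG plant with side information. We give a short, self-contained proof, valid in all dimensions and for singular noise. A chain-rule identity rewrites the rate so that the policy never appears in a conditioning. The theorem then follows from one least-squares regression, the maximum-entropy inequality and ordinary data processing. The identity also yields a convex program for the finite-horizon vector problem, which Li and Kim obtained only for scalar systems.

## 1. The theorem and its previous proofs

### 1.1 Statement

Write $a^t=(a_1,\dots,a_t)$ and $|a|_M^2=a^\top Ma$. For $1\le t\le T$, consider
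$$
x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad z_t=C_tx_t+n_t,\qquad y_t=F_tx_t+v_t .
$$
Here $z_t$ is the encoder's observation and $y_t$ is the side information. The *noises* $x_1,w_t,n_t,v_t$ are independent centered Gaussian vectors with arbitrary, possibly singular, covariances.

A *policy* is a sequence of kernels $\mathbb P(u_t\mid u^{t-1},y^t,z^t)$. Equivalently, $u_t$ is a measurable function of $(u^{t-1},y^t,z^t)$ and a random seed $\theta$ independent of the noises. Let $\Omega$ be the set of policies. The rate and cost of a policy are
$$
\mathrm{DI}(u)=\sum_{t=1}^T I(z^t;u_t\mid u^{t-1},y^t),\qquad
J(u)=\frac1T\sum_{t=1}^T\mathbb E\big(|x_{t+1}|_{Q_t}^2+|u_t|_{R_t}^2\big),
$$
where $Q_t\succeq0$ and $R_t\succ0$. Starting from $\Phi_{T+1}=0$, the Riccati recursion defines
$$
S_t=Q_t+\Phi_{t+1},\qquad M_t=B_t^\top S_tB_t+R_t,\qquad K_t=-M_t^{-1}B_t^\top S_tA_t,
$$
$$
\Theta_t=K_t^\top M_tK_t,\qquad \Phi_t=A_t^\top S_tA_t-\Theta_t .
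$$

The estimate $\bar x_t=\mathbb E[x_t\mid y^t,z^t,u^{t-1}]$ is a linear function of $(y^t,z^t,u^{t-1})$, the same for all policies (see Section 2). Let $L_t^*$ be its coefficient of $z^t$, with any choice allowed if it is not unique. The class $\Omega_1\subset\Omega$ consists of the policies
$$
c_t=L_tL_t^*z^t+h_t,\qquad \hat u_t=K_t\,\mathbb E[x_t\mid y^t,c^t,\hat u^{t-1}]. \tag{1}
$$
The matrices $L_t$ and $H_t\succeq0$ are arbitrary, and the $h_t\sim\mathcal N(0,H_t)$ are independent of each other and of the noises. For such a policy put
$$
\rho(c)=\sum_{t=1}^T I(\bar x_t;c_t\mid c^{t-1},y^t).
$$

**Theorem 1** (Li and Kim [1, Theorem 1]). *For every real $d$,*
$$
\inf_{\Omega,\ J\le d}\mathrm{DI}\;=\;\inf_{\Omega_1,\ J\le d}\mathrm{DI}\;=\;\inf_{\Omega_1,\ J\le d}\rho .
$$

### 1.2 Previous work

The subject goes back to Gorbunov and Pinsker [2]. Without side information, the theorem is due to Tanaka, Kim, Parrilo and Mitter [3] for sources and to Tanaka, Mohajerin Esfahani and Mitter [4] for control. Partial observation alone is treated in [4, 5]. For full observation with side information, the scalar case is due to Kostina and Hassibi [6]. The vector case is due to Sabag, Tian, Kostina and Hassibi [7], with another proof by Li, Tanaka and Kim [8].

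The only proof of the full statement that I know is in [1], and it follows [4]. It compares three measures: the law $\mathbb P$ of a given policy, its Gaussian version $\mathbb G$, and the law $\mathbb Q$ of a linear policy. It has five ingredients:

1. A closed-loop Kalman filter induction [1, Proposition 1].
2. Equality of the transition kernels under $\mathbb P$ and $\mathbb G$ [1, Lemma 2], using two lemmas from [4].
3. A telescoping sum of relative entropies between $\mathbb P$ and $\mathbb G$, with an induction for finiteness and absolute continuity [1, Lemmas 3 and 4], using a lemma from [8].
4. Equality of certain marginals of $\mathbb G$ and $\mathbb Q$ [1, Lemma 5].
5. A data-processing inequality for feedback systems, imported from [9]. It needs a separate telescoping proof (see [8, Theorem 1]).

### 1.3 What is new

The contribution is the proof. The usual comparison inequalities do not apply directly to $I(z^t;u_t\mid u^{t-1},y^t)$, because the policy occurs on both sides of the conditioning bar. Lemma 4 removes it from the conditioning. Both directions of the theorem can then be proved term by term.

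This one identity, with the textbook Lemma 3, replaces ingredients 2, 3 and 5 and all the results they import. Ingredient 1 becomes a change of variables, and ingredient 4 becomes a short covariance check. The proof needs no measure $\mathbb G$, no relative entropy between two laws of the system, and no Kalman recursion.

From information theory we assume only the chain rule, data processing, and the fact that Gaussians maximize entropy for a given covariance [10, 11]. The first two hold for arbitrary random vectors, with values in $[0,\infty]$.

Several ideas are borrowed. Subtracting the effect of the control is classical (see [12]). Obtaining the encoder by regression comes from [3, 4, 1]. Lemma 4 is a relative of the conservation law of Massey and Massey [13], and it expands variables in the order used for relative entropy in [1, Lemma 3(b)]. For Gaussian policies and full observation, its right side gives the log-determinant objectives of [4, 7]. The point here is to use that form for *every* policy, before anything is known to be Gaussian.

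## 2. Two standard reductions

For a square-integrable policy put $D_t(u)=\mathbb E|u_t-K_tx_t|^2_{M_t}$. We prove the following comparison of individual policies.

**Proposition 2.** *Let $K_t$ and $M_t\succeq0$ be arbitrary matrices, and define $\Omega_1$ by (1).*

*(a) Every $\hat u\in\Omega_1$ satisfies $\mathrm{DI}(\hat u)\le\rho(c)$.*

*(b) For every square-integrable $u\in\Omega$ there is $\hat u\in\Omega_1$ with $\rho(c)\le \mathrm{DI}(u)$ and $D_t(\hat u)\le D_t(u)$ for all $t$.*

**Proposition 2 implies Theorem 1.** A policy of finite cost is square-integrable, since $R_t\succ0$. As $w_t$ is independent of $(x_t,u_t)$, completing the square gives
$$
\mathbb E|x_{t+1}|_{S_t}^2+\mathbb E|u_t|_{R_t}^2=\mathbb E|x_t|_{\Phi_t}^2+\mathbb E|w_t|_{S_t}^2+D_t(u).
$$
Summing over $t$,
$$
TJ(u)=\kappa+\sum_tD_t(u),\qquad \kappa=\mathbb E|x_1|^2_{\Phi_1}+\sum_t\mathbb E|w_t|^2_{S_t}. \tag{2}
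$$
Under the constraint $J\le d$, the inclusion $\Omega_1\subset\Omega$, part (a) and part (b) give in turn
$$
\inf_\Omega \mathrm{DI}\le\inf_{\Omega_1}\mathrm{DI}\le\inf_{\Omega_1}\rho\le\inf_\Omega \mathrm{DI}. \qquad\square
$$

Taking instead $B_t=0$, $K_t=I$ and $M_t$ equal to the distortion weight gives the version for Gauss–Markov sources [1, Corollary 2].

**Removing the control.** Let $p_1=0$ and $p_{t+1}=A_tp_t+B_tu_t$, so that $p_t$ is linear in $u^{t-1}$. Put
$$
x_t^\circ=x_t-p_t,\quad y_t^\circ=y_t-F_tp_t,\quad z_t^\circ=z_t-C_tp_t,\quad u_t^\circ=u_t-K_tp_t .
$$
Then $(x^\circ,y^\circ,z^\circ)$ is the system with $B_t=0$. The histories $u^t$ and $u^{\circ t}$ determine each other, and given $u^{t-1}$ all the shifts up to time $t$ are known. So $u\mapsto u^\circ$ is a bijection between the policies of the two systems, and it preserves $\mathrm{DI}$, square-integrability and each $D_t$. Since the seed is independent of the noises,
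$$
\bar x_t=p_t+m_t,\qquad m_t:=\mathbb E[x_t^\circ\mid y^{\circ t},z^{\circ t}],
$$
which shows that $\bar x_t$ is linear, as claimed.

For a policy (1), put $c_t^\circ=L_tm_t+h_t$. It differs from $c_t$ by a linear function of $(y^t,\hat u^{t-1})$, and $\hat u^{t-1}$ is a function of $(y^{t-1},c^{t-1})$. By induction, corresponding initial segments of $y_1,c_1,y_2,c_2,\dots$ and $y_1^\circ,c_1^\circ,y_2^\circ,c_2^\circ,\dots$ generate the same $\sigma$-field.

We may therefore drop the circles. **From now on $B_t=0$**, so $(x,y,z)$ is a fixed Gaussian process, $m_t=\mathbb E[x_t\mid y^t,z^t]$, and $\Omega_1$ is described by
$$
c_t=L_tm_t+h_t,\qquad \hat u_t=K_t\mathbb E[x_t\mid y^t,c^t],\qquad \rho(c)=\sum_t I(m_t;c_t\mid c^{t-1},y^t). \tag{3}
$$
Call a process $u$, of any dimension, *causal* if each $u_t$ is a function of $(y^t,z^t)$ and an independent seed $\theta$. Policies are causal, and so is $c$, with seed $h^T$.

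The conditional means of $x_t$, $m_{t+1}$ and $y_{t+1}$ given $(y^t,z^t)$ are $m_t$, $A_tm_t$ and $F_{t+1}A_tm_t$. By joint Gaussianity, there is a matrix $G_t$ with
$$
(x_t,m_{t+1},y_{t+1})=G_tm_t+\varepsilon_t,\qquad \varepsilon_t\text{ independent of }(y^t,z^t,\theta). \tag{4}
$$
We set $m_{T+1}=y_{T+1}=0$, so that (4) also holds for $t=T$.

## 3. Two lemmas

The first lemma is the textbook Gaussian rate–distortion converse. We include its proof to cover singular covariances.

**Lemma 3.** *If $(a,b,c)$ is jointly Gaussian and $(a,b,g)$ has the same covariance matrix, then $I(a;c\mid b)\le I(a;g\mid b)$.*

*Proof.* If $a$ is a function of $b$, both sides vanish. Otherwise choose a matrix $\Gamma$ such that $a'=\Gamma(a-\mathbb E[a\mid b])$ is standard Gaussian and determines $a-\mathbb E[a\mid b]$. As $a'$ is independent of $b$, we have $I(a;g\mid b)=I(a';b,g)$, which we may assume finite.

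Let $e$ be the residual of the affine least-squares regression of $a'$ on $(b,g)$. Its covariance $\Sigma$ is nonsingular. Otherwise $(b,g)$ would determine a nonzero linear form in $a'$, and the information would be infinite. With $\mathsf h$ denoting differential entropy,
$$
I(a';b,g)=\mathsf h(a')-\mathsf h(e\mid b,g)\ge \mathsf h(a')-\mathsf h(e)\ge-\tfrac12\log\det\Sigma .
$$
With $c$ in place of $g$, the matrix $\Sigma$ is unchanged and both inequalities are equalities. $\square$

**Lemma 4.** *Let $a_t=z^t$ for all $t\le T$, or $a_t=m_t$ for all $t\le T$, and put $a_{T+1}=0$. For every causal $u$,*
$$
\sum_{t=1}^T I(a_t;u_t\mid u^{t-1},y^t)=\sum_{t=1}^T\Big[I(y_{t+1};u^t\mid y^t)+I(a_t;u^t\mid a_{t+1},y^{t+1})\Big]. \tag{5}
$$

*Proof.* Given $(a_t,y^t)$, the pair $(a_{t+1},y_{t+1})$ is independent of $u^t$. For $a_t=z^t$ this is causality, and for $a_t=m_t$ it follows from (4). Expanding $I(a_t,a_{t+1},y_{t+1};u^t\mid y^t)$ in two orders therefore gives
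$$
I(a_t;u^t\mid y^t)=I(y_{t+1};u^t\mid y^t)+I(a_{t+1};u^t\mid y^{t+1})+I(a_t;u^t\mid a_{t+1},y^{t+1}).
$$
Let $\ell_t$ and $s_t$ be the summands on the left and right of (5), and let $\beta_t=I(a_t;u^{t-1}\mid y^t)$. The last display says $\beta_t+\ell_t=\beta_{t+1}+s_t$. Since $\beta_1=0$, induction gives
$$
\ell_1+\dots+\ell_t=\beta_{t+1}+s_1+\dots+s_t .
$$
Finally, $\beta_{T+1}=0$. Nothing was subtracted, so infinite values are allowed. $\square$

## 4. Proof of Proposition 2

**(a)** Take $a_t=z^t$ in (5). Every term on the right is conditioned on $y^t$, and $\hat u^t$ is a function of $(y^t,c^t)$. Data processing, term by term, gives $\mathrm{DI}(\hat u)\le \mathrm{DI}(c)$. Moreover $\mathrm{DI}(c)=\rho(c)$, because $m_t$ is a function of $(y^t,z^t)$ and $c_t=L_tm_t+h_t$ with $h_t$ independent of $(y^t,z^t,c^{t-1})$.

**(b)** Regress $u_t$ on $(m_t,y^t,u^{t-1})$ by least squares:
$$
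u_t=L_tm_t+\lambda_t(y^t,u^{t-1})+r_t .
$$
Here $\lambda_t$ is affine, and $r_t$ is centered and uncorrelated with the regressors. Take the policy (3) with these $L_t$ and with $H_t=\operatorname{Cov}(r_t)$. We compare
$$
g_t=L_tm_t+r_t\qquad\text{with}\qquad c_t=L_tm_t+h_t .
$$
Since $g_t=u_t-\lambda_t(y^t,u^{t-1})$, the vectors $(y^t,u^t)$ and $(y^t,g^t)$ are affine functions of each other.

*Covariances.* For every $t$, the centered vectors
$$
(x_t,m_t,m_{t+1},y^{t+1},g^t)\quad\text{and}\quad(x_t,m_t,m_{t+1},y^{t+1},c^t)\quad\text{have equal covariances.} \tag{6}
$$
Indeed, suppose that $(m_t,y^t,g^{t-1})$ and $(m_t,y^t,c^{t-1})$ have equal covariances, which is trivial for $t=1$. Appending $g_t$ and $c_t$ preserves equality, because $r_t$ and $h_t$ have the same covariance and are uncorrelated with the respective vectors. Appending $G_tm_t+\varepsilon_t$ to both preserves it again, by (4). This proves (6), which contains the hypothesis for $t+1$.

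*Rate.* Use (5) with $a_t=m_t$ for $c$, then Lemma 3 with (6), and then (5) for $u$:
$$
\begin{aligned}
\rho(c)&=\sum_t\Big[I(y_{t+1};c^t\mid y^t)+I(m_t;c^t\mid m_{t+1},y^{t+1})\Big]\\
&\le\sum_t\Big[I(y_{t+1};g^t\mid y^t)+I(m_t;g^t\mid m_{t+1},y^{t+1})\Big]\\
&=\sum_t I(m_t;u_t\mid u^{t-1},y^t)\;\le\;\mathrm{DI}(u).
\end{aligned}
$$
The last line uses that $g^t$ and $u^t$ determine each other given $y^t$, and that $m_t$ is a function of $(y^t,z^t)$.

*Cost.* Write $u_t=\psi_t(y^t,g^t)$ with $\psi_t$ affine. By (6), and because the conditional mean minimizes quadratic error,
$$
D_t(u)=\mathbb E\,|\psi_t(y^t,c^t)-K_tx_t|_{M_t}^2\ \ge\ D_t(\hat u). \qquad\square
$$

This completes the proof of Theorem 1.

## 5. A by-product: convexity in every dimension

This section is not needed for Theorem 1. Li and Kim derive a finite-horizon convex program for nondegenerate scalar systems by computing a second derivative [1, Theorem 2]. Identity (5) gives one without either restriction. We do not treat their infinite-horizon result.

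For $P\succeq0$, let $\mu\sim\mathcal N(0,P)$ be independent of $\varepsilon_t$. Let $(\mu',\eta)$ be the last two blocks of $G_t\mu+\varepsilon_t$. Let $\Gamma_t$ and $\Gamma_t'$ be the matrices $\Gamma$ of Lemma 3 for $(a,b)=(y_{t+1},y^t)$ and $(a,b)=(m_t,(m_{t+1},y^{t+1}))$. They do not depend on the policy. Define
$$
\Psi_t(P)=\operatorname{Cov}(\mu'\mid\eta),
$$
$$
\varphi_t(P)=-\tfrac12\log\det\big(\Gamma_t\operatorname{Cov}(\eta)\Gamma_t^\top\big)-\tfrac12\log\det\big(\Gamma_t'\operatorname{Cov}(\mu\mid\mu',\eta)\Gamma_t'^\top\big),
$$
where an empty determinant is $1$ and $-\log0=\infty$. Read $\Psi_0(P_0)$ as the constant $\operatorname{Cov}(m_1\mid y_1)$, and put $\bar W_t=\operatorname{Cov}(x_t-m_t)$.

**Corollary 5.** *With $\kappa$ and $\Theta_t$ those of the original plant, the value in Theorem 1 equals the value of the convex program*
$$
\inf\ \sum_{t=1}^T\varphi_t(P_t)\quad\text{subject to}\quad 0\preceq P_t\preceq\Psi_{t-1}(P_{t-1}),\qquad \kappa+\sum_{t=1}^T\operatorname{tr}\big(\Theta_t(P_t+\bar W_t)\big)\le Td .
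$$

*Proof.* For a policy (3), let $P_t=\operatorname{Cov}(m_t\mid y^t,c^t)$. By (4), the conditional covariance of $(m_t,m_{t+1},y_{t+1})$ given $(y^t,c^t)$ is the covariance of $(\mu,\mu',\eta)$ with $P=P_t$. The proof of Lemma 3 shows that for jointly Gaussian vectors
$$
I(a;c\mid b)=-\tfrac12\log\det\big(\Gamma\operatorname{Cov}(a\mid b,c)\Gamma^\top\big).
$$
So (5) reads $\rho(c)=\sum_t\varphi_t(P_t)$. Also,
$$
P_t\preceq\operatorname{Cov}(m_t\mid y^t,c^{t-1})=\Psi_{t-1}(P_{t-1}),\qquad D_t(\hat u)=\operatorname{tr}\big(\Theta_t(P_t+\bar W_t)\big).
$$
By (2), the last constraint of the program is $J\le d$.

Conversely, every sequence satisfying the matrix constraints arises from a policy (3). Suppose $c^{t-1}$ has been constructed, and put $\Psi=\Psi_{t-1}(P_{t-1})$. Take independent $e'\sim\mathcal N(0,\Psi-P_t)$ and $e''\sim\mathcal N(0,P_t)$, and let $e=e'+e''$. Regress $e'$ on $e$, and let $L_t$ be the coefficient and $H_t$ the residual covariance. Given $(y^t,c^{t-1})$, the pair $(m_t,c_t)$ then has the covariance of $(e,e')$. Hence $\operatorname{Cov}(m_t\mid y^t,c^t)=\operatorname{Cov}(e\mid e')=P_t$.

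Finally, the covariance of $(\mu,\mu',\eta)$ is affine in $P$. A Gaussian conditional covariance satisfies $\operatorname{Cov}(a\mid b)=\min_X\operatorname{Cov}(a-Xb)$ in the semidefinite order, so it is concave in the joint covariance. Thus $\Psi_t$ and both arguments of $\log\det$ are concave in $P$. Since $-\log\det$ is convex and decreasing, the program is convex. $\square$
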